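# Ground states of a one-dimensional lattice gas with dipolar and oscillatory interactions. An infinite hierarchy of molecules

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the lattice gas with the pair interaction
$$V(r)=\frac{J}{r^2}+A\,\frac{\cos(2k_Far+\phi)}{r},$$
whose ground states Oleksy and Lorenc computed among configurations of period at most 23. We treat the low-coverage part of the phase diagram rigorously, with no restriction on the configurations. For $\phi=0$ we prove that atoms bind into pairs, pairs into quartets, and so on without end. The coverage $\theta$ vanishes at a critical chemical potential $\mu_c$ according to the law
$$\mu-\mu_c\asymp\theta^2\,2^{-\sqrt{\log_2(1/\theta)}}.$$
For almost every $k_F$, this holds on a set of couplings $A/J$ of density one at zero. It also holds on a set of positive measure inside the window $0.1\le A/J\le1.5$, where the numerical diagrams are dominated by a few short periods. For small $\phi\ne0$, any prescribed finite number of generations survives.

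## I. Introduction

Metal atoms adsorbed on W(112) and Mo(112) form chains, whose spacing is set by a dipolar repulsion and an oscillatory interaction carried by the substrate electrons. Oleksy and Lorenc [1] modelled this by the one-dimensional interaction above and compared all periods up to 23. They found that a small $A/J$ already destroys the devil's staircase, and that periods up to nine dominate for $0.1\le A/J\le1.5$. Such a search cannot see nonzero coverages below $1/23$, and it does not test its minimizers against longer or aperiodic competitors.

At $A=0$ the interaction is convex and the ground states are known [2]. The staircase then starts with the law $\mu-\mu_c\asymp\theta^2$. The closest rigorous work on nonconvex interactions is that of Jędrzejewski and Miękisz [3]. They lowered a summable convex potential at distance one and obtained a staircase of dimers. Staircases of clusters also appear in Ref. [4], and aperiodic ground states have been constructed for specially designed interactions [5]. These results do not cover a potential that is nonsummable and changes sign at all distances. We know of no rigorous determination of the ground states of the model of Ref. [1] near its empty phase.

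Our aim is to solve this part of the phase diagram. Give the atom at $x$ the complex charge $e^{2ik_Fax}$. The oscillatory term then becomes a Coulomb interaction, and two atoms of nearly opposite charge bind. The pair keeps a small charge, so it binds to another pair at a much larger distance. We prove that this process repeats indefinitely and that it determines all ground states of low coverage.

Section II defines the model and states the results. Section III contains the proofs, which use no numerical computation. Section IV discusses their scope.

## II. The model

We measure lengths in lattice constants and energies in units of $J>0$. Put $Q=2k_Fa$ and $s_x=e^{iQx}$. Until Sec. III D 3 we take $\phi=0$ and $\alpha=A/J>0$. A finite set $X\subset\mathbb Z$ of occupied sites has energy
$$H(X)=\sum_{x<y\ \text{in}\ X}\left[\frac1{(y-x)^2}+\alpha\,\frac{\operatorname{Re}s_x\bar s_y}{y-x}\right].$$
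Define
$$\mu_c=\inf_{X\neq\emptyset}\frac{H(X)}{|X|},\qquad F(X)=H(X)-\mu_c|X|\ge0. \tag{1}$$
We shall see that $\mu_c$ is finite. It is the boundary of the empty phase.

A *ground state of coverage $\theta$* is a sequence $X_L\subset\{1,\dots,L\}$, with $L\to\infty$ and $|X_L|/L\to\theta$, such that $\limsup\,[H(X_L)-\mu|X_L|]/L$ does not exceed the grand canonical energy per site of any periodic configuration. Minimizers in boxes give ground states along a subsequence. So does any periodic configuration that is optimal among all periods, which is the object sought in Ref. [1].

Let $T=2/\alpha$ and
$$\gamma(r)=1+T^2V(r)=(T/r-1)^2+(T/r)\,|1+e^{iQr}|^2. \tag{2}$$
Let $d$ minimize $\gamma(r)$ over the positive integers, and write $\gamma=\gamma(d)$. Define $\psi\in(-\pi,\pi]$ by $Qd\equiv\pi+\psi \pmod{2\pi}$, and let $\delta_1=|1+e^{iQd}|$. For $k\ge0$ introduce the scales
$$\delta_k=2^{1-k}\delta_1,\quad n_k=2^k,\quad Z_k=\prod_{j=1}^k\delta_j,\quad D_k=\frac{2n_k^2}{\alpha Z_k^2},\quad E_k=\frac{n_k^2}{D_k^2}.$$
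Thus $D_0=T$ and
$$D_k/D_{k-1}=4/\delta_k^2,\qquad E_k/E_{k-1}=\delta_k^4/4,\qquad \log_2D_k=k^2+O(k). \tag{3}$$

Call $Q$ *$(W,\eta)$-fine* if, as $N$ runs through any $\lfloor W\rfloor$ consecutive integers, $QN$ comes within $\eta$ of every angle. Let $\delta_*$ be a small absolute constant, fixed in Sec. III B. We call $(\alpha,Q)$ *admissible* if the following hold.

- **(A1)** $0<\delta_1\le\delta_*$, $\gamma\le\delta_1^{2/3}$, and $\gamma(r)\ge\gamma+20\gamma^{5/4}$ for all $r\ne d$.
- **(A2)** Some integer $N$ has $|N/D_1-1|\le\delta_1^{5/4}$ and has $QN$ within $\delta_1^{5/4}$ of $\pi-\psi/2$ modulo $2\pi$.
- **(A3)** $Q$ is $(\delta_k^{5/4}D_k,\ \delta_k^{5/4})$-fine for every $k\ge2$.

The first condition says that the best pair of atoms is unique and nearly neutral. The other two say that the lattice is fine enough at the larger scales. They force $Q/\pi$ to be irrational.

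A *0-molecule* is an atom. A *$(k+1)$-molecule* is a union of two $k$-molecules with $F\le\delta_k^{5/2}E_k$. For $k\geq 1$ we also require their centres of mass to be at least $\delta_k^{19/10}D_k$ apart. Translates and mirror images of molecules are molecules.

**Theorem.** *Let $(\alpha,Q)$ be admissible and put $w(\theta)=\theta^2\,2^{-\sqrt{\log_2(1/\theta)}}$. The following hold, with positive constants depending only on $(\alpha,Q)$.*

1. *We have $-\alpha^2/8\le\mu_c\le-(1-\gamma)\alpha^2/8$, and no finite set attains the infimum in (1). There are $k$-molecules for every $k$. They have $2^k$ atoms and diameter $2^{k^2+O(k)}$.*
2. *If $0<\mu-\mu_c\le c$, every ground state has $\theta>0$ and*
$$c\,w(\theta)\le\mu-\mu_c\le C\,w(\theta).$$
3. *In every such ground state there is a $k=\sqrt{\log_2(1/\theta)}+O(1)$ such that all but a fraction $C8^{-k}$ of the atoms lie in $k$-molecules. Each of these molecules is separated from all other atoms by at least $2^{k/7}$ times its diameter.*

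In particular, infinitely many phases accumulate at the boundary of the empty phase.

**Proposition.** *(i) For almost every $Q$, the set of admissible $\alpha$ has Lebesgue density one at $\alpha=0^+$.*

*(ii) For each integer $d\ge1$ and each odd $h$, every neighbourhood of $(\alpha,Q)=(2/d,\,h\pi/d)$ contains a set of admissible pairs of positive area.*

For $d=2,\dots,20$, the points in (ii) lie in the window $0.1\le A/J\le1.5$.

## III. The ground states

For a finite set $Y$, let $n$ be its number of atoms, $\ell$ its diameter and $x_Y$ its centre of mass. Its charge and dipole moment are
$$z=\sum_{x\in Y}s_x,\qquad p=\sum_{x\in Y}(x-x_Y)s_x .$$
Let $P$ and $\varrho$ be the least constants such that, for all smooth $f$,
$$\Big|\sum_{x\in Y} s_xf(x)-zf(x_Y)\Big|\le P\sup|f'|,$$
$$\Big|\sum_{x\in Y} s_xf(x)-zf(x_Y)-pf'(x_Y)\Big|\le\varrho\sup|f''| .$$
The suprema are over the convex hull of $Y$. Testing against unit vectors extends these bounds to Hilbert-space-valued $f$.

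### A. A local lower bound

We first replace the nonsummable interaction by local terms. The estimate is a one-dimensional relative of the electrostatic inequalities of Onsager, Baxter, and Lieb and Yau [6].

Split $X$ into consecutive blocks. For a block $Y$, let $n_\pm$ be the sizes of its two neighbours and $g_\pm$ the distances between their centres and $x_Y$. A missing neighbour has $g_\pm=\infty$. Put
$$\tau=\frac1{g_-}+\frac1{g_+}-\frac1{g_-+g_+},\qquad\text{so that}\qquad \tau^2=\frac1{g_-^2}+\frac1{g_+^2}+\frac1{(g_-+g_+)^2}. \tag{4}$$

**Lemma 1.** *Suppose every block has $\ell\le\frac14\min g_\pm$. Then*
$$H(X)\ge\sum_Y\left[H(Y)-\frac\alpha2U(Y)+\frac{nn_-}{2g_-^2}+\frac{nn_+}{2g_+^2}+\frac{n_-n_+}{(g_-+g_+)^2}\right], \tag{5}$$
*where, with an absolute constant $C$,*
$$U(Y)=\Big(|z|\tau^{1/2}+CP\big(g_-^{-3/2}+g_+^{-3/2}\big)\Big)^2 .$$

*Proof.* By Jensen's inequality, two blocks repel at least as strongly as point masses at their centres. Keeping only first and second neighbours gives the last three terms.

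For the oscillatory part, let $\xi$ be the centred Gaussian process with covariance $e^{-t|x-y|}$, and put $\Xi_Y=\sum_{x\in Y}s_x\xi(x)$. The interaction between distinct blocks equals
$$\frac\alpha2\int_0^\infty\Big(\mathbb E\Big|\sum_Y\Xi_Y\Big|^2-\sum_Y\mathbb E|\Xi_Y|^2\Big)dt .$$
Place a wall halfway between each two consecutive centres. Let a hat denote conditional expectation given the values of $\xi$ at the walls. By the Markov property, the variables $\Xi_Y-\hat\Xi_Y$ are orthogonal to one another and to all the $\hat\Xi_{Y'}$. The integrand is therefore at least $-\sum_Y\mathbb E|\hat\Xi_Y|^2$.

Between two consecutive walls $x_-<x_+$,
$$\hat\xi(x)=\frac{\xi(x_-)\sinh t(x_+-x)+\xi(x_+)\sinh t(x-x_-)}{\sinh t(x_+-x_-)} .$$
A missing wall is obtained as a limit. With $e_\pm=e^{-tg_\pm}$,
$$\mathbb E\,\hat\xi(x_Y)^2=1-\frac{(1-e_-)(1-e_+)}{1-e_-e_+}\le e_-+e_+-e_-e_+ .$$
The right side integrates over $t$ to $\tau$.

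The $L^2(\mathbb P)$ norm of $\hat\xi'(x)$ is at most $\sum_\pm(2t+1/v_\pm)e^{-tv_\pm}$, where $v_\pm=|x-x_\pm|\ge g_\pm/4$. Its norm in $L^2(dt\otimes\mathbb P)$ is thus at most $C\sum_\pm g_\pm^{-3/2}$. The definition of $P$, applied in this Hilbert space, gives $\int\mathbb E|\hat\Xi_Y|^2dt\le U(Y)$. ∎

Take single atoms as the blocks. By (4), each contributes at least $\tau^2/2-\alpha\tau/2\ge-\alpha^2/8$. Taking $X=\{0,d\}$ in (1) gives the upper bound in
$$-\alpha^2/8\le\mu_c\le-(1-\gamma)\alpha^2/8. \tag{6}$$

### B. The molecules

In *level-$k$ units*, lengths are measured in $D_k$, charges in $Z_k$ and energies in $E_k$. Two point objects with $n_k$ atoms each and charges $z,z'$ then interact at distance $D$ with energy
$$D^{-2}+2\operatorname{Re}(z\bar z')/D.$$
At level $k$ we write $\delta=\delta_k$ and $\Lambda=\delta^{-\varepsilon}$.

The symbol $\tilde O(f)$ denotes a quantity bounded by $C\Lambda^Cf$, where $C$ is absolute and independent of $k$ and $\varepsilon$. Only finitely many such constants occur. We fix $\varepsilon>0$ and then $\delta_*$ so small that each factor $C\Lambda^C$ is at most $\delta^{-1/100}$. We may also take $\Lambda$ as large as needed. The symbol $o(1)$ denotes a quantity that is small with $\delta_*$, uniformly in $k$.

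**Lemma 2.** *Let $k\ge1$ and $\eta_k=\sum_{j=1}^k\delta_j^{1/5}$. In level-$k$ units, every $k$-molecule $M$ has the following properties.*

*(a) $\Lambda^{-1}\le|z|\le\Lambda$.*

*(b) The number $\omega=\bar zp$ satisfies*
$$\big|\operatorname{Im}\omega-(-1)^k\operatorname{sgn}(\psi)\,\delta/4\big|\le\eta_k\delta/4,\qquad|\operatorname{Re}\omega|\le\eta_k\delta/2 .$$

*(c) $\ell/8\le|p|^2\le\ell$, $\ P\le2|p|$ and $\varrho\le|p|\ell$.*

*(d) $F(M)\ge|z|^4/2-\tilde O(\delta)$.*

*Let $M^+=M\cup M'$ be a union of two $k$-molecules whose centres are $D\ge\delta^{19/10}$ apart.*

*(e) If $M^+$ is not a $(k+1)$-molecule, then $|z+z'|^2=\tilde O\big(\min\{F(M^+),1\}^{4/5}\big)$. This also holds for $k=0$, with any two distinct atoms.*

*(f) If $M^+$ is a $(k+1)$-molecule, then $\ell(M^+)|z|^2=1+o(1)$ and $F(M)\le2|z|^4$.*

*Proof.* **Step 1: pairs of atoms.** In level-0 units, $F(\{0,r\})\ge\gamma(r)-\gamma$. By (2) and (A1), $|T/d-1|\le\delta_1^{1/3}$ and $\gamma\ge\delta_1^2/2$. For $r\neq d$ we therefore have $F\ge20\gamma^{5/4}>\delta_0^{5/2}$. So every 1-molecule is a translate of $\{0,d\}$.

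Consider a pair that is not a molecule. If $r=d$, its squared charge is $\delta_1^2\le F^{4/5}$. If $r\ne d$ and $r\le2T$, its squared charge is at most $2\gamma(r)\le2(F+F^{4/5})$. If $r>2T$, then $F\ge1/5$. This proves (e) for $k=0$.

For $\{0,d\}$, in level-1 units,
$$|z|=1,\qquad\omega=-\tfrac i8\,\alpha d\sin\psi=-\tfrac i4\psi+O(\delta^{4/3}),\qquad|p|^2/\ell=\tfrac14+o(1).$$
In lattice units $P\le d$, $\varrho\le d^2/4$ and $|p|=d\cos(\psi/2)$. Hence (a)–(c) hold for $k=1$.

Now assume (a)–(c) at level $k$. We prove (d)–(f) at this level and (a)–(c) at the next. The assumptions give
$$|p|,\,P=\tilde O(\delta),\qquad\ell=\tilde O(\delta^2),\qquad\varrho=\tilde O(\delta^3).$$

**Step 2: the interaction of two molecules.** Let $M$ lie to the left of $M'$. Their interaction is $I=I_{\rm rep}+2\operatorname{Re}G$, where
$$G=\sum_{x\in M,\ y\in M'}\frac{s_x\bar s_y}{y-x}.$$
Suppose both diameters are at most $D/4$. Expanding in each variable gives
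$$0\le I_{\rm rep}-D^{-2}\le C\,\frac{\ell^2+\ell'^2}{D^4},\qquad G=\frac{z\bar z'}D+O\Big(\frac{|z|P'+|z'|P}{D^2}+\frac{PP'}{D^3}\Big). \tag{7}$$
For $D$ in the interval $\mathcal J=[\Lambda^{-3},\Lambda^3]$ we expand one order further, using $\varrho$:
$$I=D^{-2}+2\operatorname{Re}G_0+\tilde O(\delta^3),\qquad G_0=\frac{z\bar z'}{D}\,\kappa,\qquad\kappa=1+u-\bar u'-2u\bar u'. \tag{8}$$
Here $u=p/(zD)$ and $u'=p'/(z'D)$ are $\tilde O(\delta)$, and
$$\log\kappa=u-\bar u'-\tfrac12(u+\bar u')^2+\tilde O(\delta^3). \tag{9}$$
The function $\mathcal W(D)=D^{-2}-2|G_0(D)|$ is defined for all real $D\in\mathcal J$. It does not change when either molecule is translated.

**Step 3: trial pairs.** We claim that for any two $k$-molecules and every $D\in\mathcal J$,
$$F(M)+F(M')+\mathcal W(D)\ge-\tilde O(\delta^{5/2}). \tag{10}$$

Let $k\ge2$. Up to $\tilde O(\delta)$, the function $\mathcal W$ equals $(1/D-|zz'|)^2-|zz'|^2$. Its minimum is therefore attained at an interior point $D^*$ of $\mathcal J$, close to $1/|zz'|$. Also $\mathcal W''=\tilde O(1)$ and $\partial_D\arg\kappa=\tilde O(\delta)$.

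Translating $M'$ by $N$ sites multiplies $z'$ by $e^{iQN}$. By (A3), we can place $M'$ so that the distance is within $\delta^{5/4}$ of $D^*$ and $\arg G_0=\pi+\tilde O(\delta^{5/4})$. Both deviations cost energy only to second order. So this pair has $I\le\mathcal W(D^*)+\tilde O(\delta^{5/2})$. Its value of $F$ is nonnegative, which gives (10).

Let $k=1$. All molecules are then translates of one another, and $\omega=iy$ with $y$ real. Thus $\kappa=1+2iy/D-2y^2/D^2$ and $|\kappa|=1+\tilde O(\delta^4)$. It follows that $\mathcal W\ge-1-\tilde O(\delta^4)$. For the integer $N$ in (A2), we have $D=1+O(\delta^{5/4})$ and
$$\arg G_0=-QN-\psi/2+O(\delta^{5/4})\equiv\pi+O(\delta^{5/4}).$$
This pair has $I=-1+\tilde O(\delta^{5/2})$, and (10) follows again.

Choosing $M'=M$ and $D=|z|^{-2}$ in (10) proves (d).

**Step 4: the distance.** By (7) and (d), for all $D\ge\delta^{19/10}$,
$$F(M^+)\ge\frac{|z+z'|^2}D+\frac{(|z|^2-1/D)^2+(|z'|^2-1/D)^2}2-\tilde O\Big(\delta+\frac\delta{D^2}+\frac{\delta^2}{D^3}\Big). \tag{11}$$
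Since $\delta^2/D\le\delta^{1/10}$, this gives $F(M^+)\ge\Lambda^{-4}/8$ whenever $D\notin\mathcal J$. In that case $M^+$ is not a molecule, and (e) follows from (a).

If $M^+$ is a molecule, then $D\in\mathcal J$, and (11) gives
$$|z|^2D=1+\tilde O(\delta^{1/2}),\qquad|z'|^2D=1+\tilde O(\delta^{1/2}). \tag{12}$$
Moreover $\ell(M^+)=D+\tilde O(\delta^2)$, and
$$F(M)\le F(M^+)-I\le|zz'|^2+\tilde O(\delta).$$
This proves (f).

**Step 5: the residual charge.** Let $D\in\mathcal J$ and put $\Phi=F(M^+)+\delta^{5/2}$. Write $G_0=-|G_0|e^{i\chi}$ with $|\chi|\le\pi$. By (8),
$$F(M^+)=F(M)+F(M')+\mathcal W(D)+2|G_0|(1-\cos\chi)+\tilde O(\delta^3). \tag{13}$$
With (10), this gives $\chi^2=\tilde O(\Phi)$.

Next we compare with mirror images, in the spirit of reflection positivity [7]. Put
$$q=|z|e^{\operatorname{Re}u},\quad q'=|z'|e^{-\operatorname{Re}u'},\quad m=\log(q/q'),\quad S=\operatorname{Re}(u+u'),\quad S'=\operatorname{Im}(u-u').$$
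Reflection replaces $u$ by $-\bar u$. By (9), the values of $D|G_0|$ are, up to $\tilde O(\delta^3)$:

- $q^2$ for $M$ followed by its mirror image;
- $q'^2$ for $M'$ preceded by its mirror image;
- $qq'\,[1+(S'^2-S^2)/2]$ for the pair $M,M'$.

Apply (10) to the first two pairs, average, and insert the result in (13). This gives
$$F(M^+)\ge\frac{(q-q')^2+qq'(S^2-S'^2)}{D}-\tilde O(\delta^{5/2}).$$
Since $(q-q')^2\ge qq'm^2$, we obtain
$$m^2+S^2\le S'^2+\tilde O(\Phi). \tag{14}$$
The definitions of $m$ and $\chi$ give
$$-z'/z=\exp\big[S-m+i\operatorname{Im}(u+u')-i\chi+\tilde O(\delta^2)\big]. \tag{15}$$
Thus $|z+z'|^2=\tilde O(\delta^2+\Phi)$, and it is always $\tilde O(1)$. If $M^+$ is not a molecule, then $F(M^+)>\delta^{5/2}$, and (e) follows.

**Step 6: the next level.** Let $M^+$ be a molecule, so that $\Phi\le2\delta^{5/2}$. By (12), $u=\omega+\tilde O(\delta^{3/2})$, and likewise for $u'$. For $\zeta=1+z'/z$, Eqs. (14) and (15) yield
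$$\operatorname{Im}\zeta=-\operatorname{Im}(\omega+\omega')+\tilde O(\delta^{5/4}),\qquad|\operatorname{Re}\zeta|\le\sqrt2\,|\operatorname{Im}(\omega-\omega')|+\tilde O(\delta^{5/4}). \tag{16}$$
The charge and dipole moment of $M^+$ are
$$z^+=z\zeta,\qquad p^+=p+p'+(z'-z)D/2=-zD\,(1+\tilde O(\delta)).$$
Passing to level-$(k+1)$ units divides $\bar zp$ and $|p|^2/\ell$ by 4. In those units, by (12),
$$\omega^+=-\bar\zeta/4+\tilde O(\delta^{3/2}),\qquad|p^+|^2/\ell^+=\tfrac14+o(1).$$

So $\operatorname{Im}\omega^+$ is minus one half of the mean of $\operatorname{Im}\omega$ and $\operatorname{Im}\omega'$, up to $\tilde O(\delta^{5/4})$. Also
$$|\operatorname{Re}\omega^+|\le\sqrt2\,\eta_k\delta_{k+1}/4+\tilde O(\delta^{5/4}).$$
These errors are smaller than $\delta_{k+1}^{6/5}/4$, which proves (b).

Since $\eta_k\le8\delta_1^{1/5}$, we get $2^{-\varepsilon}\le|\zeta|/\delta_{k+1}\le2^{\varepsilon}$. This proves (a), because $\Lambda$ grows by the factor $2^\varepsilon$ at each level.

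Finally, Taylor's formula gives, in level-$k$ units,
$$P^+\le P+P'+(|z|+|z'|)D/2=(1+o(1))\,|z|D,$$
$$\varrho^+\le\varrho+\varrho'+(|p|+|p'|)D/2+(|z|+|z'|)D^2/8=(\tfrac14+o(1))\,|z|D^2 .$$
This completes (c) and the induction. ∎

### C. Arbitrary configurations

We now group an arbitrary finite $X$ scale by scale, an idea that goes back to the work of Fröhlich and Spencer on Coulomb gases [8]. At level $k$ put $K_1=\delta^{-1/20}$ and $K_2=\delta^{-1/5}$.

At stage 0 all atoms are *active*. At stage $k$, two active $k$-molecules form a *couple* if their centres are at most $K_1D_k$ apart and all other atoms are at least $K_2D_k$ away from both. Couples are disjoint. We then proceed as follows.

- An active $k$-molecule that is in no couple becomes a *good block of level $k$*.
- A couple that is a $(k+1)$-molecule is active at stage $k+1$.
- Any other couple becomes a *bad block of level $k+1$*.

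The procedure terminates. A block or active molecule of level $k\ge1$ has diameter at most $2\delta_{k-1}^{-1/20}D_{k-1}$. Its distance from all other atoms is at least
$$\delta_{k-1}^{-1/5}D_{k-1}\ge\delta_k^{19/10}D_k. \tag{17}$$
The blocks are therefore consecutive, and Lemma 1 applies. Lemma 2(e) applies to every bad block, and a bad block of level $k$ has $F>\delta_{k-1}^{5/2}E_{k-1}$.

**Lemma 3.** *Let $k(Y)$ be the level of the block $Y$, and put $R(Y)=n^2/(g_-+g_+)^2$. For every finite $X$,*
$$F(X)\ge\sum_Y\Big[\delta_{k(Y)}^{1/2}E_{k(Y)}+\tfrac1{16}R(Y)\Big]. \tag{18}$$

*Proof.* Let $b(Y)$ be the bracket in (5), with $F(Y)$ in place of $H(Y)$. Then $F(X)\ge\sum_Y b(Y)$. Consider a block $Y$ of level $k$.

**Case 1: $Y$ is bad, or has a neighbour of lower level.** Use level-$(k-1)$ units. In these units $|z|=\tilde O(1)$, $P=\tilde O(K_1)$ and $g_\pm\ge K_2$. Hence the cost $U$ is at most
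$$\sum_\pm\big[C|z|^2/g_\pm+o(1)/g_\pm^2\big].$$
We combine each side of this sum with the repulsion $nn_\pm/(2g_\pm^2)$ on the same side.

If the neighbour has level at least $k-1$, that repulsion is at least $1/g_\pm^2$. The side then contributes at least
$$\frac1{4g_\pm^2}-C\min\{|z|^4,\ |z|^2/K_2\}.$$
If the neighbour has level $j\le k-2$, the side contributes at least $1/(4g_\pm^2)-1$. Here the unit of energy is $E_{k-1}\le E_{j+1}$, which is much smaller than $\delta_j^3E_j$.

If $Y$ is bad, the minimum above is at most $|z|^{5/2}K_2^{-3/4}=o(1)F(Y)$, by Lemma 2(e). The remaining $F(Y)/2$ exceeds $E_k$. If $Y$ is good, the minimum is $\tilde O(\delta^4)$, and there is a neighbour of some level $j<k$. Both this loss and $E_k$ are then much smaller than $\delta_j^3E_j$.

In either situation we obtain, in the original units,
$$b(Y)\ge E_k+\tfrac1{16}R(Y)-\sum_{\text{neighbours of level }j<k}\delta_j^3E_j. \tag{19}$$

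**Case 2: $Y$ is good and has no neighbour of lower level.** Use level-$k$ units and put $g=\min g_\pm$. Since $n_\pm\ge n$, Eq. (4) and Lemma 2(d) give
$$b(Y)\ge\tfrac12(|z|^2-\tau)^2+\tfrac12R-\mathrm{err}. \tag{20}$$
For $k\ge1$ we have $\mathrm{err}=\tilde O(\delta+\delta g^{-2}+\delta^2g^{-3})$ and $g\ge\delta^{19/10}$. For $k=0$, Eq. (6) allows $\mathrm{err}=\gamma/2\le\delta^{2/3}$.

Note that $1/g\le\tau\le2/g$. If $g\le1/K_1$, the first term of (20) is at least $1/(8g^2)$. If $g\ge K_1$, it is at least $\Lambda^{-4}/8$. In both ranges it dominates the error.

For $1/K_1<g<K_1$ the error is at most $\delta^{3/5}$. If in addition $\max g_\pm\le2K_2$, then $R\ge\delta^{2/5}/9$. In all the situations considered so far,
$$b(Y)\ge\tfrac14R+\tfrac1{40}\delta^{2/5}. \tag{21}$$
The remaining blocks have $1/K_1<g<K_1$ and $\max g_\pm>2K_2$. Call them *open*. They satisfy $b(Y)\ge R/2-\delta^{3/5}$.

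**Summation.** Let $Y'$ be the nearer neighbour of an open block $Y$. Its level is not below $k$, by the assumption of Case 2. Its level is not above $k$, by (17). It is not open, since otherwise $Y$ and $Y'$ would have formed a couple at stage $k$. So $Y'$ satisfies (19) or (21).

Transfer $3\delta_k^{1/2}E_k$ from $Y'$ to $Y$. Each block makes at most two such transfers. Afterwards every block has at least $R/16+2\delta_k^{1/2}E_k$, apart from the negative sum in (19). Charge each term of that sum to the corresponding neighbour. A block of level $j$ is charged at most $2\delta_j^3E_j\le\delta_j^{1/2}E_j$. This proves (18). ∎

### D. The ground-state phase diagram

#### 1. Dependence on $\mu$

We prove the Theorem. From now on constants may depend on $(\alpha,Q)$.

By (18), $F(X)>0$ for every nonempty $X$. Suppose that $k$-molecules did not exist for some $k$. The levels of all blocks would then be bounded, and (18) would give $F(X)\ge c|X|$. This contradicts (1). The diameters follow from Lemma 2(a), Lemma 2(f) and (3). Together with (6), this proves part 1.

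**Lower bound.** Let $X_L\subset\{1,\dots,L\}$ have limiting coverage $\theta>0$. Put $\rho_j=n_j/D_j$, and let $k$ be the least index with $\rho_k\le\theta$. By (3),
$$k=\sqrt{\log_2(1/\theta)}+O(1).$$

By the bound on diameters, the first and last blocks contain $o(L)$ atoms. Every other block of level $j>k$ is followed by an empty stretch of length at least $\delta_{j-1}^{-1/5}D_{j-1}$. Together these blocks contain at most $2\delta_k^{1/5}\rho_kL\le\theta L/4$ atoms. For large $L$, the interior blocks of level at most $k$ therefore contain at least $\theta L/2$ atoms.

Over those blocks $\sum(g_-+g_+)\le2L$. Hölder's inequality gives
$$\sum R\ge\frac{\big(\sum n^{2/3}\big)^3}{(2L)^2}\ge\frac{(\theta L/2)^3}{n_k(2L)^2}.$$
By (18),
$$\liminf F(X_L)/L\ge c\,\theta\,w(\theta). \tag{22}$$

**Upper bound.** Take a molecule of high level and its successive left halves $M_k$, with diameters $\ell_k$ in lattice units. For $k\ge1$, repeat $M_k$ with an integer period $N$ such that
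$$4\ell_k\le N\le4\ell_{k+1},\qquad|2\sin(QN/2)|\ge1.$$
Integers satisfying the second condition occur with bounded gaps.

In level-$k$ units, with $g=N/D_k$, Lemma 2 gives $|z|P\le1$, $P^2\le g$ and $F(M_k)\le C/g^2$. By (7), the value of $F$ per molecule is at most
$$\frac C{g^2}+\frac{2|z|^2}g\sum_{j\ge1}\frac{\cos jQN}j .$$
The series equals $-\log|2\sin(QN/2)|$, which is not positive. In the original units, the crystal thus has coverage $n_k/N$ and has $F$ per atom at most $Cn_k/N^2$.

The coverage ranges of consecutive $k$ overlap, and $\log_2\ell_k=k^2+O(k)$. So for every small $\theta'$ there is a periodic configuration with coverage $\theta''\in[c\theta',\theta']$ and with $F$ per atom at most $C_0w(\theta')$.

**Comparison.** Put $\Delta=\mu-\mu_c$ and choose $\theta'$ so that $C_0w(\theta')=\Delta/2$. A ground state of coverage $\theta$ satisfies
$$0\le\limsup F(X_L)/L\le\Delta\theta-\tfrac12\Delta\theta''. \tag{23}$$
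Hence $\theta\ge c\theta'$. The function $w$ is increasing and satisfies $w(c\theta')\ge c'w(\theta')$, so $\Delta\le Cw(\theta)$. Combining (22) and (23) gives $cw(\theta)\le\Delta$. This proves part 2.

For part 3, let $k$ be as in the lower bound. Since $\theta^2<\rho_{k-1}^2=E_{k-1}$, the value of $F$ per atom is asymptotically at most $\Delta\le CE_{k-1}/n_k$. By (18), each atom in a block of level at most $k-2$ costs at least $\delta_{k-2}^{1/2}E_{k-2}/n_k$. By (3), such atoms form a fraction $O(\delta_k^{7/2})=O(8^{-k})$.

All other atoms belong to molecules that were active at stage $k-2$. These have the stated separation, by (17) and the diameter bound preceding it. Renaming $k-2$ as $k$ completes the proof. ∎

#### 2. Dependence on $A/J$ and $k_F$

We prove the Proposition. Write $\|\cdot\|$ for the distance to the nearest integer.

By Dirichlet's theorem there is a reduced fraction $h'/q$ with $q\le W$ and $|Q/2\pi-h'/q|\le1/(qW)$. The phases of $q$ consecutive integers then come within $3\pi/q$ of every angle. Consequently,
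$$Q\text{ not }(W,\eta)\text{-fine}\ \Longrightarrow\ \|qQ/2\pi\|\le1/W\ \text{ for some }q<3\pi/\eta. \tag{24}$$
We also use that $D_1=4T/\delta_1^2$, and that $D_k\ge4T/\delta_k^4$ for $k\ge2$.

*Part (i).* Almost every $Q$ satisfies $\|qQ/2\pi\|\ge cq^{-1.01}$ for all $q\geq1$. By (24), such a $Q$ is $(W,\eta)$-fine whenever $W\ge C\eta^{-1.01}$.

Taking $W=T^{1/2}$ in this statement and using (2) gives $\gamma=O(T^{-0.99})$. The Diophantine bound at $q=2d$ gives $\delta_1\ge cT^{-1.01}$. For large $T$, these estimates imply (A2), (A3) and the first two parts of (A1).

Call $r$ a *candidate* if $\gamma(r)\le T^{-0.98}$. The last part of (A1) can fail only if two candidates have $|\gamma(r)-\gamma(r')|\le T^{-1.2}$. A candidate satisfies
$$|r-T|\le2T^{0.51},\qquad|1+e^{iQr}|\le2T^{-0.49}.$$
Let $T$ range over $[T_0,2T_0]$. Distinct integers that occur as candidates differ by at least $T_0^{0.48}$. So there are $O(T_0^{0.52})$ of them, and only $O(T_0^{0.55})$ pairs can be candidates at the same $T$.

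For such a pair, $V(r)-V(r')$ is affine in $\alpha$. Its slope is $1/r'-1/r+O(T_0^{-1.98})$, which has modulus at least $cT_0^{-1.52}$. The inequality $|V(r)-V(r')|\le T_0^{-3.2}$ therefore excludes an interval of $\alpha$ of length $O(T_0^{-1.68})$. In total we exclude length $O(T_0^{-1.13})$ from a range of length $1/T_0$. This proves (i).

*Part (ii).* Let $Q=(h\pi+\psi)/d$ with $\psi\in[s,2s]$ and $s$ small. Put $s_k=2^{1-k}s$. We require $Q$ to be $(s^{-3/2},\,s^{5/4}/2)$-fine, and also $(s_k^{-5/2},\,s_k^{5/4}/2)$-fine for every $k\ge2$.

If one of these conditions fails, (24) provides a fraction $h'/q$ within $1/(qW)$ of $Q/2\pi$. Since $1/W\ll s$, this fraction differs from $h/(2d)$. Its distance from $h/(2d)$ is thus at least $1/(2dq)$ and at most $O(s)$, so $qs\ge c$. For each $q$ there are then $O(qs)$ possible numerators. The condition therefore fails on a set of $Q$ of measure $O(s/(\eta W))$. The sum over all the conditions is $O(s^{5/4})$, so most $Q$ in our interval satisfy all of them.

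For such a $Q$, choose an integer $N$ within $s^{-3/2}$ of $4d/\delta_1^2$, with $QN$ within $\delta_1^{5/4}$ of $\pi-\psi/2$. Take any $\alpha$ in the interval defined by $|N/D_1-1|\le\delta_1^{5/4}$. Then $T/d=1+O(s^{1/2})$.

By (2), $\gamma(d)=O(s)$, while $\gamma(r)\ge c_d>0$ for all $r\ne d$. This gives (A1). Conditions (A2) and (A3) hold by construction. Since $s$ can be arbitrarily small, (ii) follows. ∎

#### 3. Dependence on $\phi$

For $\phi\neq0$ put $\alpha=(A/J)\cos\phi$, and suppose that $(\alpha,Q)$ is admissible. The potential differs from the one treated above by $-(A/J)\sin\phi\,\sin(Qr)/r$. Hilbert's inequality [9] states that
$$\Big|\sum_{x\ne y}\frac{s_x\bar s_y}{x-y}\Big|\le\pi\sum_x|s_x|^2 .$$
So the energy of any configuration changes by at most $\frac\pi2|A\sin\phi|/J$ per atom.

Keep $\mu_c$, $F$ and the molecules of the model with $\phi=0$, and suppose that
$$2\pi|A\sin\phi|/J\le\mu-\mu_c\le c .$$
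Then (23) holds with $\frac54\Delta\theta-\frac14\Delta\theta''$ on the right, and the rest of the proof is unchanged. Parts 2 and 3 of the Theorem therefore hold throughout this range of $\mu$. In particular, any prescribed finite number of generations occurs on an interval of $\phi$ around zero.

## IV. Discussion and conclusions

For admissible parameters, the low-coverage phase diagram can be summarized as follows.

1. The empty phase ends continuously. Its boundary lies at $\mu_c=-(1+O(\gamma))A^2/(8J)$ in the original units.
2. Infinitely many phases accumulate at this boundary. They are built from molecules of $2^k$ atoms, and $k$ diverges as the coverage vanishes.
3. The convex law $\mu-\mu_c\asymp\theta^2$ is divided by the size of these molecules. This size grows like $2^{\sqrt{\log_2(1/\theta)}}$.

Particle–hole symmetry gives the same picture for vacancies near full coverage. The oscillatory interaction thus replaces the foot of the convex staircase by a different infinite structure. This is compatible with the finding of Ref. [1] that short periods fill most of the computed diagrams. It shows, however, that no bound on the period captures the phase diagram, even inside the window singled out there.

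One ingredient is present for all couplings. If $e^{iQ}$ is transcendental, every nonempty finite set has charge $z\neq0$. Its interaction with a translate by $N$ sites is
$$A|z|^2\cos(QN+\phi)/N+O(N^{-2}),$$
which is negative for suitable large $N$. So for any $A\neq0$ and any $\phi$, no finite cluster minimizes the energy per atom. Admissibility is what allows us to identify the resulting hierarchy and its scales.

Several questions remain open. We have not computed $\delta_*$, so the Theorem makes no claim about the parameters fitted to Li or Sr in Ref. [1]. We have not decided for which $\mu$ the molecules are arranged periodically. For fixed $\phi\neq0$ we control only finitely many generations, and the limiting law at the boundary of the empty phase may be different there.
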